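\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Rees}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Blow-up algebras of contracted ideals in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Zariski's theory of complete ideals in a two-dimensional regular local ring $(R,\m)$ \cite[Appendix 5]{ZS} proceeds by induction along quadratic transformations. An $\m$-primary ideal $I$ of order $r$ extends to $S=R[\m/\ell]$, where $\ell\in\m\setminus\m^2$, as $IS=\ell^rI'$, and the transform $I'$ is simpler than $I$. Nothing is lost in this step when $I$ is contracted, that is, when $I=IS\cap R$. Complete ideals are contracted and have Cohen--Macaulay associated graded rings \cite{LT,HS}. For other contracted ideals any depth can occur. Conca, De Negri, Jayanthan and Rossi \cite[\S3]{CDJR} proved, for an algebraically closed residue field of characteristic $0$, that the transform determines it:
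\begin{equation}\label{formula}
\depth\gr_I(R)=\min\{\depth\gr_{I'_N}(S_N) : N\in\Max(I')\}.
\end{equation}
Here $\Max(I')$ is the set of maximal ideals of $S$ containing $I'$.

In dimension two, this formula led to the classification of the homogeneous contracted ideals with Cohen--Macaulay associated graded ring \cite{CDR1}. It is also known that $\gr_I(R)$ and the fiber cone $F(I)$ have the same depth; see \cite{CDR1} and \cite[Thm.~3.8]{D2}. In dimension $d\ge3$ contracted ideals are not closed under products, and even a normal ideal can have a non-Cohen--Macaulay associated graded ring \cite{HuHu}. Conca, De Negri and Rossi \cite{CDR2} singled out a class $\C$ of homogeneous ideals which is the class of contracted ideals when $d=2$, and extended to it Zariski's factorization and the formula of \cite{CDJR} for the Hilbert series. They asked whether the ideals in a subclass $\mathcal G^*$ of $\C$ have Cohen--Macaulay associated graded rings, and proved this for monomial ideals and for $d\le3$. Related results on finitely supported complete ideals are in \cite{D1}. To our knowledge, no version of \eqref{formula} has been available for $d\ge3$.

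Our aim is to extend \eqref{formula} to every dimension and characteristic, to strengthen it to an isomorphism of local cohomology modules, and to find where it stops being true. The proof in \cite{CDJR} detects the Cohen--Macaulay property through the equality $I^2=JI$, with $J$ a minimal reduction, a criterion that is special to dimension two. We compare instead the Rees algebra $\Rees(I)$ with $\Rees(\m^r)$. The comparison leaves one map of local cohomology modules, which decides whether the Cohen--Macaulay property passes from $I'$ to $I$. We show that it vanishes by means of big Cohen--Macaulay algebras. The tools for this are collected in Section 2.

Section 3 contains the comparison, Theorem \ref{comparison}. It holds over any Cohen--Macaulay local domain, with $\m^r$ replaced by any $\m$-primary ideal $K\supseteq I$ whose associated graded ring is Cohen--Macaulay. It requires that $I'$ be zero-dimensional and supported at regular points, and that the natural maps $K^n/I^n\to S/I'^n$ be bijective. Proposition \ref{defect} gives the correction term when these maps are only injective or only surjective.

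The main result is Theorem \ref{main} in Section 4. For an ideal $I$ of the class $\C$, in any regular local ring of dimension $d\ge2$, it gives
$$H^i(\Rees(I))\cong\bigoplus_{N\in\Max(I')}H^i(\Rees(I'_N))\qquad\text{for all } i\le d,$$
and it shows that $\depth\gr_I(R)$, $\depth F(I)$ and $\depth\Rees(I)-1$ all equal the right-hand side of \eqref{formula}. A consequence is a positive answer, in every dimension, to the question of \cite{CDR2} (Theorem \ref{goto}).

Section 5 removes the assumption that the transform is zero-dimensional, but only in characteristic $0$. Theorem \ref{general} treats any projective birational map $X\to\Spec R$ and any nonzero proper ideal whose powers are contracted from $X$ and have no higher cohomology there. It bounds $\depth\Rees(I)$ from below by the depths at the points where the local Rees algebra is not a rational singularity, with equality if there are finitely many such points.

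One might hope for \eqref{formula} whenever all powers of $I$ are contracted. This is false already for $d=3$, for two independent reasons. In Example \ref{family} the transform is a zero-dimensional complete intersection, but a first cohomology module does not vanish. In Example \ref{borel} all higher cohomology vanishes and every local transform has a Cohen--Macaulay Rees algebra, but the transform is supported on a line. In both cases $\gr_I(R)$ is not Cohen--Macaulay.

Finally, in Section 6 we disprove the conjecture of \cite[\S3]{CDJR} that the coefficient $h_2$ of the $h$-vector of a contracted ideal is non-negative.

\section{Local cohomology of Rees algebras}

In this section and the next, $(R,\m)$ is a Cohen--Macaulay local domain of dimension $d\ge2$ and $I$ is an $\m$-primary ideal. There is no restriction on the characteristic or on the residue field. We write $\lambda$ for length and $\mu$ for the minimal number of generators, and we set
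$$\Rees(I)=R[It],\qquad \E(I)=R[It,t^{-1}],\qquad F(I)=\Rees(I)/\m\Rees(I).$$
The depth of a graded ring and its local cohomology $H^i(-)$ are taken at the homogeneous maximal ideal. Both $\Rees(I)$ and $\E(I)$ have dimension $d+1$. Since $\gr_I(R)=\E(I)/(t^{-1})$, we have $\depth\E(I)=\depth\gr_I(R)+1$.

For a graded $\Rees(I)$-module $M$, not necessarily finitely generated, let $H^i_+(M)$ be its local cohomology with respect to the ideal $(It)$, and put $\gamma(M)=\inf\{i: H^i_+(M)\neq0\}$. We use the module
$$L(I)=R[t,t^{-1}]/\E(I)=R[t]/\Rees(I)=\bigoplus_{n\ge1}(R/I^n)t^n,$$
whose role in questions on depth was developed by Puthenpurakal \cite{Pu}. Each of its elements is killed by a power of $\m$ and by a power of $t^{-1}$. Hence, on $L(I)$ and on its $\E(I)$-submodules, $H^i_+$ agrees with the local cohomology at the homogeneous maximal ideal of $\E(I)$ or of $\Rees(I)$.

A big Cohen--Macaulay algebra over a local ring $(A,\mathfrak a)$ is an $A$-algebra $B$ with $\mathfrak aB\neq B$ on which every system of parameters of $A$ is a regular sequence. If $A$ is regular, then $B$ is faithfully flat. The following theorem is due to Hochster and Huneke \cite[3.9]{HoHu} in equal characteristic and to Andr\'e \cite[\S1.1]{An} in general.

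\begin{theorem}\label{bigCM}
Let $A\to T$ be a local homomorphism of complete Noetherian local domains. There are big Cohen--Macaulay algebras $B$ over $A$ and $C$ over $T$, and a homomorphism $B\to C$ compatible with $A\to T$.
\end{theorem}

We need a standard consequence, a form of the vanishing theorem for maps of Tor of \cite{HoHu}.

\begin{lemma}\label{vanishing}
Let $(A,\mathfrak a)\to T$ be a local homomorphism of Noetherian local rings, with $A$ equidimensional and universally catenary and $T$ regular. Then the map $H^i_{\mathfrak a}(A)\to H^i_{\mathfrak a}(T)$ is zero for $i<\dim A$.
\end{lemma}

\begin{proof}
The completion $\widehat A$ is equidimensional by \cite[Thm.~31.7]{Ma}. Choose a minimal prime $P$ of $\widehat A$ inside the kernel of $\widehat A\to\widehat T$, and apply Theorem \ref{bigCM} to $\widehat A/P\to\widehat T$. A system of parameters of $A$ is a regular sequence on $B$, so $H^i_{\mathfrak a}(B)=0$ for $i<\dim A$. For such $i$ the composite $H^i_{\mathfrak a}(A)\to H^i_{\mathfrak a}(T)\to H^i_{\mathfrak a}(C)$ is therefore zero. The second map is injective because $C$ is faithfully flat over $T$.
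\end{proof}

The equality of depths in part (2) of the next lemma is known; see \cite{HM,Li}.

\begin{lemma}\label{L}
\begin{itemize}
\item[(1)] $H^i(\E(I))\cong H^{i-1}_+(L(I))$ for all $i$. In particular, $\depth\gr_I(R)=\gamma(L(I))$.
\item[(2)] If $R$ is regular, then $H^i(\Rees(I))\cong H^{i-1}_+(L(I))$ for $i\le d$. In particular, $\depth\Rees(I)=\depth\gr_I(R)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The element $t^{-1}$ acts bijectively on $R[t,t^{-1}]$, so this $\E(I)$-module has no local cohomology.

(2) The homogeneous maximal ideal of $\Rees(I)$ generates $\m R[t]$ in $R[t]$. Thus the local cohomology of the $\Rees(I)$-module $R[t]$ is $H^i_\m(R)[t]$, which vanishes for $i<d$. It remains to show that the homogeneous map $H^d(\Rees(I))\to H^d_\m(R)[t]$ is zero. The substitution $t=1$ is injective on each homogeneous component of $H^d_\m(R)[t]$. The composite $H^d(\Rees(I))\to H^d_\m(R)$ is zero by Lemma \ref{vanishing}, applied to the homomorphism $\Rees(I)\to R$ given by $t=1$, localized at the homogeneous maximal ideal.
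\end{proof}

\section{Ideals with a zero-dimensional transform}

Throughout this section we fix an $\m$-primary ideal $K\supseteq I$ and a nonzero element $a\in K$, and we set $S=R[K/a]$. The \emph{transform} of $I$ is the ideal $I'$ of $S$ defined by $IS=aI'$. We assume:
\begin{itemize}
\item[(a)] $\gr_K(R)$ is Cohen--Macaulay;
\item[(b)] $I+(a)$ is a reduction of $K$;
\item[(c)] $S_N$ is regular for every $N\in\Max(I')$.
\end{itemize}

Put $w=at$ and $\mathfrak b=(t^{-1},It)\E(K)$. Then $\E(K)_w=S[w,w^{-1}]$, and in this ring $t^{-1}=a/w$ and $ft=(f/a)w$ for $f\in K$. By (b), the radical of $\mathfrak b+(w)$ is the homogeneous maximal ideal of $\E(K)$. So $\E(K)/\mathfrak b$ has dimension at most one, and the degree zero part $S/(I',a)$ of its localization at $w$ is Artinian. Since $I\subseteq I'$, the radical of $I'$ contains $\m$, and hence $a$. Therefore $S/I'$ is Artinian and $\Max(I')$ is finite. By the dimension formula, $\dim S_N=d$ for $N\in\Max(I')$. We set
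$$\delta(I)=\min\{\depth\gr_{I'_N}(S_N):N\in\Max(I')\},$$
with $\delta(I)=d$ if $I'=S$.

Consider the modules
$$M=\E(K)/\E(I)=\bigoplus_{n\ge1}(K^n/I^n)t^n,\qquad L'=\bigoplus_{n\ge1}(S/I'^n)t^n=\bigoplus_{N\in\Max(I')}L(I'_N).$$
The homomorphism $\Rees(I)\to S[I't]$, $ft^n\mapsto(f/a^n)t^n$, makes $L'$ an $\Rees(I)$-module. The image of $It$ generates the ideal $(I't)$, so the meaning of $H^i_+(L')$ is unambiguous. The maps
$$\theta_n\colon K^n/I^n\longrightarrow S/I'^n,\qquad f\longmapsto f/a^n,$$
are the components of an $\Rees(I)$-linear map $\theta\colon M\to L'$.

The key step does not require any hypothesis on $\theta$.

\begin{proposition}\label{key}
One has $H^i(\E(I))\cong H^{i-1}_+(M)$ for $i\le d$. In particular, $\depth\gr_I(R)=\min\{d,\gamma(M)\}$.
\end{proposition}

\begin{proof}
Let $\mathfrak M$ be the homogeneous maximal ideal of $\E(I)$. The ideals $\mathfrak M\E(K)$ and $\mathfrak b$ have the same radical. In view of the sequence $0\to\E(I)\to\E(K)\to M\to0$, we must show that $H^i_{\mathfrak b}(\E(K))=0$ for $i<d$ and that the map
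$$\varphi\colon H^d(\E(I))\longrightarrow H^d_{\mathfrak b}(\E(K))$$
is zero.

By (a), $\E(K)$ has depth $d+1$. So for $i\le d$ the first term of the exact sequence
$$H^i_{\mathfrak b+(w)}(\E(K))\longrightarrow H^i_{\mathfrak b}(\E(K))\longrightarrow H^i_{\mathfrak b}(\E(K)_w)=\bigoplus_{N\in\Max(I')}H^i_N(S_N)[w,w^{-1}]$$
vanishes. For $i<d$ the last term vanishes too, by (c), and the first assertion follows. For $i=d$, setting $w=1$ gives a map
$$\psi\colon H^d_{\mathfrak b}(\E(K))\longrightarrow\bigoplus_{N\in\Max(I')}H^d_N(S_N)$$
which is injective on each homogeneous component.

The $N$-component of $\psi\varphi$ is induced by the ring homomorphism $\E(I)\to S_N$ with $t^{-1}\mapsto a$ and $ft\mapsto f/a$ for $f\in I$. This homomorphism carries $\mathfrak M$ into $NS_N$, because $N$ contains $\m$ and $I'$. The ring $\E(I)_{\mathfrak M}$ is a universally catenary domain of dimension $d+1$, and $S_N$ is regular. Hence $\psi\varphi=0$ by Lemma \ref{vanishing}. As $\varphi$ is homogeneous, $\varphi=0$.
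\end{proof}

\begin{theorem}\label{comparison}
Assume that $\theta$ is bijective. Then there are isomorphisms of graded $\Rees(I)$-modules
$$H^i(\E(I))\cong\bigoplus_{N\in\Max(I')}H^i(\E(I'_N))\qquad(i\le d),$$
and $\depth\gr_I(R)=\delta(I)$. If $R$ is regular, the same isomorphisms hold with $\Rees$ in place of $\E$.
\end{theorem}

\begin{proof}
For $i\le d$, Proposition \ref{key} and Lemma \ref{L}(1) give
$$H^i(\E(I))\cong H^{i-1}_+(M)\cong\bigoplus_NH^{i-1}_+(L(I'_N))\cong\bigoplus_NH^i(\E(I'_N)).$$
All the extended Rees algebras involved have dimension $d+1$, so the equality of depths follows. The last statement follows from Lemma \ref{L}, applied to $R$ and to each $S_N$.
\end{proof}

When $\theta$ is not bijective, a correction term appears.

\begin{proposition}\label{defect}
Assume $I'\neq S$, and let $U$ and $V$ be the kernel and the cokernel of $\theta$.
\begin{itemize}
\item[(1)] If $U=0$ and $\gamma(V)\neq\delta(I)$, then $\depth\gr_I(R)=\min\{\delta(I),\gamma(V)+1\}$.
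\item[(2)] If $V=0$ and $\gamma(U)\neq\delta(I)+1$, then $\depth\gr_I(R)=\min\{\delta(I),\gamma(U)\}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{L}(1), $\gamma(L')=\delta(I)\le d$. The long exact sequences of $0\to M\to L'\to V\to0$ and of $0\to U\to M\to L'\to0$ show that $\gamma(M)$ has the stated value in the two cases. Now apply Proposition \ref{key}.
\end{proof}

\section{Contracted ideals}

Now let $(R,\m)$ be a regular local ring of dimension $d\ge2$. Fix $\ell\in\m\setminus\m^2$, put $S=R[\m/\ell]$, and denote reduction modulo $\ell$ by a bar. Let $I$ be an $\m$-primary ideal of order $r$, and write $IS=\ell^rI'$.

We say that $I$ has a \emph{zero-dimensional transform} in $S$ if $I+(\ell^r)$ is a reduction of $\m^r$. Equivalently, the initial forms of $\ell$ and of the elements of order $r$ of $I$ generate an ideal of finite colength in $\gr_\m(R)$. In this case Section 3 applies with $K=\m^r$ and $a=\ell^r$. Indeed, $S$ is regular, and $\E(\m^r)$ is Cohen--Macaulay because it is a Veronese subring of the regular ring $\E(\m)$. Since $\ell^{nr}S\cap R=\m^{nr}$, we have
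\begin{equation}\label{kernel}
\ker\theta_n=(I^nS\cap R)/I^n.
\end{equation}
So $\theta$ is injective exactly when all powers of $I$ are contracted from $S$.

We call $\ell$ \emph{adapted} to $I$ if $\bar I=\bar\m^r$. This implies that $I$ has a zero-dimensional transform in $S$, and it is preserved under products of ideals. Let $\C_\ell$ be the class of the ideals $I$ such that $\ell$ is adapted to $I$ and $I=IS\cap R$, and let $\C$ be the union of the classes $\C_\ell$. For homogeneous ideals this is the class introduced in \cite{CDR2}, where Proposition \ref{classC} below is proved in the graded case. We give a proof for local rings.

\begin{lemma}\label{adapted}
Let $\ell$ be adapted to $I$. Then $\theta$ is surjective. Moreover $\mu(I)\le\mu(\m^r)$, with equality if and only if $\m I:\ell=I$.
\end{lemma}

\begin{proof}
From $\m^r\subseteq I+(\ell)$ and $\m^r\cap(\ell)=\ell\m^{r-1}$ we obtain
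\begin{equation}\label{split}
\m^r=I+\ell\m^{r-1}.
\end{equation}
Multiplying by $\m^j/\ell^{r+j}$ gives $\m^{r+j}/\ell^{r+j}\subseteq I'+\m^{r+j-1}/\ell^{r+j-1}$ for all $j\ge0$. As $S=\bigcup_j\m^j/\ell^j$, the map $\theta_1$ is surjective. The same argument applies to $I^n$.

The kernel and the cokernel of multiplication by $\ell$ on $R/\m I$ have the same length. Hence
$$\lambda((\m I:\ell)/\m I)=\lambda(\bar R/\bar\m^{r+1})=\mu(\m^r).$$
Since $I\subseteq\m I:\ell$, the second assertion follows.
\end{proof}

\begin{proposition}\label{classC}
Let $\ell$ be adapted to $I$. The following are equivalent:
\begin{itemize}
\item[(1)] $I\in\C_\ell$;
\item[(2)] $\m I:\ell=I$, that is, $\m I\cap(\ell)=\ell I$;
\item[(3)] $\mu(I)=\mu(\m^r)$.
\end{itemize}
Furthermore, $\C_\ell$ is closed under products.
\end{proposition}

\begin{proof}
Conditions (2) and (3) are equivalent by Lemma \ref{adapted}. Condition (1) implies (2), because $\m I:\ell\subseteq IS\cap R$.

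Next we show that (2) is preserved under products. Let $I_1$ and $I_2$, of orders $r_1$ and $r_2$, satisfy (2), with $\ell$ adapted to both. Write $\m=(x_1,\dots,x_{d-1},\ell)$; the word monomial refers to $x_1,\dots,x_{d-1}$. For each monomial $u$ of degree $r_1$, choose $f_u\in I_1$ congruent to $u$ modulo $\ell$. Then $I_1$ is generated by the $f_u$ and by $I_1\cap(\ell)$. By (2), we have $\m(I_1\cap(\ell))\subseteq\ell I_1$ and
$$x_if_u\equiv x_jf_{u'}\pmod{\ell I_1}\qquad\text{whenever } x_iu=x_ju'.$$
Choose elements $g_v\in I_2$ in the same way.

The $\bar R$-module $W=\m I_1I_2/\ell I_1I_2$ is generated by the classes of the products $x_if_ug_v$. The congruences allow us to exchange $x_i$ with any variable dividing $u$ or $v$. So the class of $x_if_ug_v$ depends only on the monomial $x_iuv$; call it $h(x_iuv)$. Clearly $x_jh(x_iuv)=x_ih(x_juv)$. Relations of this form generate the syzygies of the monomials of degree $r_1+r_2+1$ in $\bar R$. Thus $h$ defines a surjection $\bar\m^{r_1+r_2+1}\to W$, whose composite with the natural map $W\to\bar R$ is the inclusion. Hence $W\to\bar R$ is injective, which is (2) for $I_1I_2$.

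Finally, assume (2). Since $\m$ satisfies (2), so does $\m^jI$ for every $j$. Therefore $\m^jI:\ell^j=I$ for all $j$, and $IS\cap R=\bigcup_j(\m^jI:\ell^j)=I$.
\end{proof}

\begin{remark}
For $d=2$, every ideal contracted from $S$ lies in $\C_\ell$. Indeed, $\m I:\ell=I$ gives $\mu(I)=\lambda(\bar R/\bar I)+1$, while $\mu(I)\le r+1$ by the Hilbert--Burch theorem; so $\bar I=\bar\m^r$. Also, for $d=2$ the element $\ell$ is adapted to any ideal with a zero-dimensional transform in $S$. Hence $\theta$ is surjective, and Proposition \ref{defect}(2) applies to ideals that are not contracted.
\end{remark}

We can now prove our main result.

\begin{theorem}\label{main}
Let $R$ be a regular local ring of dimension $d\ge2$, and let $I\in\C_\ell$.
\begin{itemize}
\item[(1)] For every $i\le d$ there is an isomorphism of graded $\Rees(I)$-modules
$$H^i(\Rees(I))\cong\bigoplus_{N\in\Max(I')}H^i(\Rees(I'_N)),$$
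and likewise for the extended Rees algebras.
\item[(2)] $\depth\gr_I(R)=\depth F(I)=\depth\Rees(I)-1=\delta(I)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{classC}, all powers of $I$ lie in $\C_\ell$. So $\theta$ is bijective, by \eqref{kernel} and Lemma \ref{adapted}. Theorem \ref{comparison} and Lemma \ref{L} now give every assertion except the one on $F(I)$.

By Proposition \ref{classC}(2), $\m I^n/\ell I^n\cong\bar\m^{nr+1}$ for all $n\ge0$. With $D=\bigoplus_{n\ge0}\bar\m^{nr+1}$, we obtain a commutative diagram with exact rows and surjective vertical maps:
$$\begin{CD}
0@>>>D@>>>\Rees(I)/\ell\Rees(I)@>>>F(I)@>>>0\\
@.@|@VVV@VVV@.\\
0@>>>D@>>>\Rees(\bar\m^r)@>>>F(\bar\m^r)@>>>0.
\end{CD}$$
The rings $\Rees(\bar\m^r)$ and $F(\bar\m^r)$ are Cohen--Macaulay, of dimensions $d$ and $d-1$. Hence $H^i(D)=0$ for $i<d$.

The ring $F(I)$ is equidimensional of dimension $d$, since it has the same reduced ring as $\E(I)/(t^{-1})$. The ring $F(\bar\m^r)$ is a Veronese subring, hence a direct summand, of the polynomial ring $P=\gr_{\bar\m}(\bar R)$. Apply Lemma \ref{vanishing} to $F(I)\to P$, localized at the homogeneous maximal ideals. It shows that $H^i(F(I))\to H^i(F(\bar\m^r))$ is zero for $i<d$. The connecting map $H^i(F(I))\to H^{i+1}(D)$ factors through this map, so it is zero as well. Consequently
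$$H^i(\Rees(I)/\ell\Rees(I))\cong H^i(F(I))\qquad\text{for } i<d.$$
Both rings have dimension $d$, and so $\depth F(I)=\depth\Rees(I)-1$.
\end{proof}

The first corollary applies in particular to the factorization of the ideals of $\C$ constructed in \cite{CDR2}.

\begin{corollary}
Let $I_1,\dots,I_s\in\C_\ell$ have pairwise comaximal transforms, and let $I=\m^cI_1\cdots I_s$ with $c\ge0$. Then $\depth\gr_I(R)=\min_j\depth\gr_{I_j}(R)$.
\end{corollary}

\begin{proof}
We have $I\in\C_\ell$ and $I'=I_1'\cdots I_s'$, and each $N\in\Max(I')$ contains exactly one of the factors. Apply Theorem \ref{main} to $I$ and to each $I_j$.
\end{proof}

The second needs no assumption of contractedness.

\begin{corollary}
Let $I$ be any $\m$-primary ideal with a zero-dimensional transform in $S$. For $s\gg0$ one has $\m^sI\in\C_\ell$, and hence $\depth\gr_{\m^sI}(R)=\delta(I)$.
\end{corollary}

\begin{proof}
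By Nakayama's lemma $\bar\m^s\bar I=\bar\m^{r+s}$ for large $s$, so $\ell$ is adapted to $\m^sI$. Put $c_s=\lambda(\m^{r+s}/\m^sI)$. By Lemma \ref{adapted}, for large $s$ we have
$$c_{s+1}-c_s=\mu(\m^sI)-\mu(\m^{r+s})\le0.$$
Thus $c_s$ is eventually constant, and then $\m^sI\in\C_\ell$ by Proposition \ref{classC}. The ideals $\m^sI$ and $I$ have the same transform.
\end{proof}

We turn to the question of \cite{CDR2}. Let $I$ be a homogeneous ideal of finite colength and order $r\ge1$ in $k[x_1,\dots,x_d]$, where $k$ is a field. Let $Q_j$ be the saturation of the ideal generated by the forms of degree $r+j$ in $I$. Then $I$ belongs to the \emph{Goto class} $\mathcal G^*$ if it lies in $\C$, it is integrally closed, and the primary components of each $Q_j$ are powers of ideals generated by $d-1$ independent linear forms.

\begin{theorem}\label{goto}
For every $I\in\mathcal G^*$, in any number $d\ge2$ of variables, the rings $\Rees(I)$, $\gr_I(R)$ and $F(I)$ are Cohen--Macaulay.
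\end{theorem}

\begin{proof}
We may localize at $(x_1,\dots,x_d)$ and assume $I\in\C_\ell$ with $\ell=x_d$. By Theorem \ref{main} and Lemma \ref{L}, it suffices to prove that each $\Rees(I'_N)$ is Cohen--Macaulay.

First, $I'$ is integrally closed. Let $g\in S$ be integral over $I'$. By Lemma \ref{adapted} we may assume $g=f/\ell^r$ with $f\in\m^r$, so that $f$ is integral over $IS$. Let $v$ be a valuation that is non-negative on $R$. If $v(\ell)=v(\m)$, then $v$ is non-negative on $S$, and $v(f)\ge v(I)$. If $v(\ell)>v(\m)$, then \eqref{split} gives $v(I)=v(\m^r)\le v(f)$. So $f$ is integral over $I$. Hence $f\in I$ and $g\in I'$.

Put $z_i=x_i/\ell$. Then $S_N$ is a localization of $k[z_1,\dots,z_{d-1},\ell]$, and $I'$ is generated by the ideals $q_j\ell^j$, where $q_j\subseteq k[z_1,\dots,z_{d-1}]$ is the dehomogenization of $Q_j$. After a translation of the $z_i$, the ideal $N$ is generated by $\ell$ and $P=(z_1,\dots,z_{d-1})$, and $I'_N$ is the localization of a monomial ideal of finite colength
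$$H=\sum_jP^{\alpha_j}\ell^j.$$
This ideal is integrally closed, because $I'_N$ is. Let $H_0\subseteq k[y,\ell]$ be generated by the monomials $y^{\alpha_j}\ell^j$. For every $n$, a monomial $z^\beta\ell^j$ lies in $H^n$ if and only if $y^{|\beta|}\ell^j\in H_0^n$. A monomial $u$ is integral over a monomial ideal $\mathfrak h$ exactly when $u^p\in\mathfrak h^p$ for some $p\ge1$. It follows that $H^n$ is integrally closed if and only if $H_0^n$ is.

Thus $H_0$ is integrally closed. By Zariski's theorem \cite[Appendix 5]{ZS} so are its powers, and hence so are the powers of $H$. Therefore $\Rees(H)$ is a normal affine semigroup ring, which is Cohen--Macaulay by Hochster's theorem \cite{Ho}.
\end{proof}

The next example shows that Theorem \ref{comparison} reaches beyond $\C$, and that the surjectivity of $\theta$ cannot be omitted from it. The ideal in (b) is a monomial variant of the normal ideal of Huckaba and Huneke \cite{HuHu}.

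\begin{example}\label{family}
Let $R=k[x,y,z]_{(x,y,z)}$, $\ell=z$, and
$$I=(x^p)+y^q\m^{p-q}+\m^{p+1},\qquad 1\le q\le p.$$
With $u=x/z$ and $v=y/z$ we have $I'=(u^p,v^q,z)$. This is a complete intersection, so $\delta(I)=3$. The map $\theta_n$ sends the monomial $x^iy^jz^c$ of degree $np+h$ to $u^iv^jz^h$.

Suppose $u^iv^jz^h\in I'^n$. If $h\ge n$, then $x^iy^jz^c\in\m^{n(p+1)}\subseteq I^n$. Otherwise there are $\alpha,\beta\ge0$ with $\alpha+\beta=n-h$, $i\ge p\alpha$ and $j\ge q\beta$. Then $x^iy^jz^c$ is $x^{p\alpha}y^{q\beta}$ times a monomial of degree $(p-q)\beta+(p+1)h$, so it again lies in $I^n$. Thus $\theta$ is injective, and all powers of $I$ are contracted from $S$.

The cokernel $V_n$ of $\theta_n$ has as a basis the monomials $u^iv^jz^h\notin I'^n$ with $i+j>np+h$. Any monomial outside $I'^n$ satisfies $\lfloor i/p\rfloor+\lfloor j/q\rfloor+h\le n-1$, and hence
$$i+j\le np+q-2-ph-(p-q)\lfloor j/q\rfloor.$$

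(a) If $q\le2$, then $\theta$ is bijective, and $\gr_I(R)$ is Cohen--Macaulay by Theorem \ref{comparison}. For $p=q=2$ we get the ideal $(x^2,y^2)+\m^3$, which is not in $\C$.

(b) If $p=4$ and $q=3$, then $V_n$ has the single basis element $u^{4n-1}v^2$, and $x^4t$ maps $V_n$ onto $V_{n+1}$ for $n\ge1$. So $\gamma(V)=1$, and Proposition \ref{defect} gives $\depth\gr_I(R)=2<\delta(I)$.
\end{example}

\section{Transforms of positive dimension}

In this section $(R,\m)$ is a local domain of dimension $d$, essentially of finite type over a field $k$ of characteristic $0$, and $I$ is any nonzero proper ideal. Let $X\to\Spec R$ be a projective birational morphism with $X$ integral, and let $E$ be its closed fiber. The bijectivity of $\theta$ is replaced by the condition
\begin{equation}\label{acyclic}
H^0(X,I^n\OO_X)=I^n,\qquad H^i(X,I^n\OO_X)=0\qquad(i>0,\ n\ge0).
\end{equation}
For $\xi\in E$, let $\Rees_\xi$ be the Rees algebra of $I\OO_{X,\xi}$, localized at its homogeneous maximal ideal. Removing an invertible factor from an ideal does not change its Rees algebra, so $\Rees_\xi$ can be computed from the transform. Let $\Sigma$ be the set of the points $\xi\in E$, closed or not, for which $\Rees_\xi$ is not a rational singularity.

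The proof of the next theorem combines duality with Grauert--Riemenschneider vanishing, as in Kempf's criterion \cite[pp.~50--51]{KKMS}. See \cite{Li} for the use of this method with Rees algebras, and \cite{Ko} for the relation between depth and the non-rational locus.

\begin{theorem}\label{general}
Assume \eqref{acyclic}. Then
$$\depth\Rees(I)\ge\min\{\depth\Rees_\xi:\xi\in\Sigma\},$$
where the minimum is $d+1$ if $\Sigma$ is empty. Equality holds if $\Sigma$ is finite.
\end{theorem}

\begin{proof}
Let $W$ be the spectrum of the localization of $\Rees(I)$ at its homogeneous maximal ideal. Let $Y$ be the base change to $W$ of $\Spec_X\bigoplus_{n\ge0}I^n\OO_X$. The map $\rho\colon Y\to W$ is projective and birational, and \eqref{acyclic} gives $\mathbf R\rho_*\OO_Y=\OO_W$. Its closed fiber is $E$, and $\OO_{Y,\xi}=\Rees_\xi$ for $\xi\in E$. By the dimension formula, $\dim\Rees_\xi=d+1-\dim\overline{\{\xi\}}$.

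Let $D_W$ be a dualizing complex on $W$ whose generic stalk lies in degree $0$, and let $D_Y=\rho^!D_W$. For $Z=W$ or $Z=Y$, and for any point $\zeta\in Z$, local duality gives
\begin{equation}\label{duality}
\depth\OO_{Z,\zeta}=\dim\OO_{Z,\zeta}-\max\{q:\HH^q(D_Z)_\zeta\neq0\}.
\end{equation}
By Grothendieck duality, $\mathbf R\rho_*D_Y=\mathbf R\HH om(\mathbf R\rho_*\OO_Y,D_W)=D_W$.

Take a resolution of singularities $\nu\colon Y'\to Y$. By the Grauert--Riemenschneider theorem \cite{GR}, the sheaf $\omega_{Y'}$ has no higher direct images under $\nu$ or under $\rho\nu$. Let $C$ be the cone of the trace map $\nu_*\omega_{Y'}\to D_Y$. Since $\nu_*\omega_{Y'}$ is torsion-free, $\HH^b(C)=0$ for $b<0$. Also $\HH^b(C)=\HH^b(D_Y)$ for $b\ge1$. By Kempf's criterion, the support of $C$ is the locus where $Y$ does not have rational singularities, so it meets $E$ in $\Sigma$. Applying $\mathbf R\rho_*$, we obtain
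\begin{equation}\label{push}
\HH^q(D_W)\cong\mathbf R^q\rho_*C\qquad\text{for } q\ge1.
\end{equation}

Suppose $\depth\Rees(I)=d+1-q$ with $q\ge1$. By \eqref{duality}, \eqref{push} and the hypercohomology spectral sequence, $R^c\rho_*\HH^b(C)\neq0$ for some $b,c\ge0$ with $b+c=q$. By the theorem on formal functions, there is a point $\xi\in E$ with $\dim\overline{\{\xi\}}\ge c$ and $\HH^b(C)_\xi\neq0$. Then $\xi\in\Sigma$, and \eqref{duality} gives
$$\depth\Rees_\xi\le\dim\Rees_\xi-b\le d+1-q.$$
This proves the inequality.

If $\Sigma$ is finite, then it consists of closed points, and the support of $C$ is finite over $W$. So \eqref{push} becomes $\HH^q(D_W)\cong\rho_*\HH^q(D_Y)$ for $q\ge1$. This sheaf is nonzero exactly when $\HH^q(D_Y)_\xi\neq0$ for some $\xi\in\Sigma$. Since $\dim\Rees_\xi=d+1$ for these points, \eqref{duality} gives the equality.
\end{proof}

Condition \eqref{acyclic} holds for a large class of homogeneous ideals. Let $I_{\langle j\rangle}$ be the ideal generated by the forms of degree $j$ in $I$. Recall that $I$ is componentwise linear if each $I_{\langle j\rangle}$ has a linear resolution \cite{HeHi}.

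\begin{proposition}\label{cwl}
Let $R$ be the localization of $k[x_1,\dots,x_d]$ at the origin, and let $X$ be the blow-up of $\m$. If $I$ is homogeneous and all its powers are componentwise linear, then \eqref{acyclic} holds. In particular, it holds for strongly stable monomial ideals.
\end{proposition}

\begin{proof}
Before localizing, $X=\Spec_{\mathbb P^{d-1}}\bigoplus_{j\ge0}\OO(j)$, and $I\OO_X$ corresponds to $\bigoplus_j\widetilde{I_{\langle j\rangle}}(j)$. If $I_{\langle j\rangle}$ has a linear resolution, then all its local cohomology modules vanish in degree $j$. So $\widetilde{I_{\langle j\rangle}}(j)$ has $I_j$ as its space of sections and has no higher cohomology. The same applies to each $I^n$. Finally, powers of strongly stable ideals are strongly stable, hence componentwise linear \cite{HeHi}.
\end{proof}

Componentwise linear ideals are contracted \cite[\S2]{CDR2}. So in the following two examples all powers of $I$ are contracted and \eqref{acyclic} holds, and yet \eqref{formula} fails. In the first, its two sides differ by at least $d-2$.

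\begin{example}
In $k[x,y_1,\dots,y_{d-1}]$, with $d\ge3$, let $\n=(y_1,\dots,y_{d-1})$ and consider the strongly stable ideal
$$I=(x^4)+x^3\n^2+x^2\n^5+x\n^6+\n^8.$$
The monomial $f=x^2y_1^4$ is not in $I$, and $fI\subseteq I^2$. Hence $\depth\gr_I(R)=0$. The transform is the unit ideal on the chart of $x$. On the chart of $y_i$ it is $(u^4,u^3y_i,uy_i^3,y_i^4)$, where $u=x/y_i$. This ideal does not involve the other $d-2$ coordinates, so its associated graded ring has depth at least $d-2$ at each closed point of its support.
\end{example}

The second shows that even the Cohen--Macaulay property does not pass from the transform to $I$. Thus, in Theorem \ref{general}, the set $\Sigma$ cannot be replaced by the set of points where $\Rees_\xi$ is not Cohen--Macaulay.

\begin{example}\label{borel}
Let $I\subset k[x,y,z]$ be spanned by the monomials $x^iy^jz^h\neq xy^2$ with $6i+3j+2h\ge12$. It is a strongly stable ideal:
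$$I=(x^2,\,xy^3,\,xy^2z,\,xyz^2,\,xz^3,\,y^4,\,y^3z^2,\,y^2z^3,\,yz^5,\,z^6).$$
The ideal $J=(x^2,y^4,z^6)$ is a reduction of $I$. The monomial $xy^2z^6=(xz^3)(y^2z^3)$ lies in $J\cap I^2$ but not in $JI$. By the criterion of Valabrega and Valla \cite{VV}, $\gr_I(R)$ is not Cohen--Macaulay, and hence neither is $\Rees(I)$.

We claim that every $\Rees_\xi$ is Cohen--Macaulay. The transform is the unit ideal on the chart of $x$, and it is the complete intersection $((x/y)^2,y^2)$ on the chart of $y$. On the chart of $z$, with $u=x/z$ and $v=y/z$, it is $(u^2,uz^2,v^4z^2,v^2z^3,z^4)$. This ideal is obtained by the finite free extension $w=v^2$ from
$$H=(u^2,uq,p^2,pq,q^2)\subset k[u,w,z],\qquad\text{where } p=wz,\ q=z^2.$$
So it is enough to show that $\Rees(H)$ is Cohen--Macaulay.

Let $Q=(u,p,q)$. A monomial $u^iw^jz^h$ lies in $Q^n$ if and only if $i+h\ge n$ and $2i+j+h\ge2n$. Hence $\Rees(Q^2)$ is a normal semigroup ring, and it is Cohen--Macaulay of dimension $4$ by \cite{Ho}. It is finite over $\Rees(H)$.

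A generator $u^ip^jq^h$ of $Q^{2n}$ lies in $H^n$ unless $h=0$ and $i,j$ are odd. In that case its products with $u$ and with $z$ lie in $H^n$, since $zp=wq$. Its products with the powers of $w$ do not, because $u^2$ and $p^2$ are the only generators of $H$ of degree at most $2$ in $u,z$. Therefore $\Rees(Q^2)/\Rees(H)$ is free over the polynomial ring $k[w,u^2t,p^2t]$, with basis $upt$. It has depth $3$, so $\Rees(H)$ has depth $4$. This proves the claim.

By Theorem \ref{general}, $\Sigma$ is infinite, so it is the line $x=0$ in $E=\mathbb P^2$. At the generic point of this line $\Rees_\xi$ has depth $3$. Hence $\depth\Rees(I)=3$, and the bound of the theorem is attained.
\end{example}

\section{Lex-segment ideals and the $h$-vector}

Let $R=k[x,y]$, where $k$ is any field. The $h$-vector of an $(x,y)$-primary ideal $I$ is defined by
$$\sum_{n\ge0}\lambda(I^n/I^{n+1})z^n=\frac{h_0(I)+h_1(I)z+h_2(I)z^2+\cdots}{(1-z)^2}.$$
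It is conjectured in \cite[\S3]{CDJR} that $h_2(I)\ge0$ when $I$ is contracted. For such an ideal the bijectivity of $\theta$ shows that the $h_j(I)$ with $j\ge2$ depend only on the transform. We obtain counterexamples by choosing a transform whose Hilbert function counts sumsets.

Let $A\subseteq\{0,1,\dots,e\}$ contain $0$ and $e$. Denote by $nA$ the set of sums of $n$ elements of $A$, with $0A=\{0\}$. Put $a_i=2i$ for $i\in A$ and $a_i=2i+1$ otherwise, and let
$$I_A=(x^{e-i}y^{a_i}:0\le i\le e).$$
The sequence $(a_i)$ is strictly increasing, so $I_A$ is a lex-segment ideal. In particular, it is contracted.

\begin{proposition}
One has $\lambda(R/I_A^n)=(ne+1)^2-|nA|$ for all $n\ge0$. If $A$ has $m\ge4$ elements and, for some $s\ge3$, distinct multisets of $s$ elements of $A$ have distinct sums, then
$$h_j(I_A)=-\binom{m+j-3}{j+1}<0\qquad\text{for } 2\le j<s.$$
\end{proposition}

\begin{proof}
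For $n\ge1$, the ideal $I_A^n$ is generated by the monomials $x^{ne-i}y^{b_i}$ with $0\le i\le ne$, where $b_i$ is the minimum of $a_{i_1}+\dots+a_{i_n}$ over $i_1+\dots+i_n=i$. We can always take all but one of the summands in $\{0,e\}$. Hence $b_i=2i$ for $i\in nA$ and $b_i=2i+1$ otherwise. Adding the $b_i$ gives the first formula.

For $j\ge2$, the number $h_j(I_A)$ is the coefficient of $z^{j+1}$ in $(1-z)^3\sum_n\lambda(R/I_A^n)z^n$. The quadratic polynomial $(ne+1)^2$ does not contribute to it. The hypothesis on $A$ gives $\sum_n|nA|z^n\equiv(1-z)^{-m}$ modulo $z^{s+1}$. So for $2\le j<s$, the number $-h_j(I_A)$ is the coefficient of $z^{j+1}$ in $(1-z)^{3-m}$.
\end{proof}

The set $A=\{0,1,s+1,\dots,(s+1)^{m-2}\}$ satisfies the hypothesis. Thus the $h$-vector of a contracted ideal can have arbitrarily many consecutive negative entries starting from $h_2$, and $h_2$ is not bounded below.

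\begin{example}
For $A=\{0,1,8,11\}$ we have $|2A|=10$ and $|3A|=20$. The corresponding ideal is
\begin{multline*}
I_A=(x^{11},\,x^{10}y^2,\,x^9y^5,\,x^8y^7,\,x^7y^9,\,x^6y^{11},\\ x^5y^{13},\,x^4y^{15},\,x^3y^{16},\,x^2y^{19},\,xy^{21},\,y^{22}).
\end{multline*}
Its first three powers have colengths $140$, $519$ and $1136$. Hence $h_2(I_A)=1136-3\cdot519+3\cdot140=-1$.
\end{example}

\end{document}
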